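\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,paralist}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\numberwithin{equation}{section}

\title[Minimal volume and large irregularity]{The classification of varieties of maximal Albanese dimension with large irregularity and minimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a variety of general type and maximal Albanese dimension, of dimension $n\ge 3$ and irregularity $q\ge 2n+8$, has volume at least $4\,n!\,(q-n)$. The bound is attained for all such $n$ and $q$, and we classify the varieties attaining it. We also show that the analogue $\vol\ge n!\,p_g$ of Debarre's inequality fails in every dimension $n\ge 4$.
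\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The geography of irregular surfaces of general type starts from the inequalities $K^2\ge 2p_g$ of Debarre and $p_g\ge 2q-4$ of Beauville \cite{Deb}. Ciliberto, Mendes Lopes and Pardini \cite{CMP} described the surfaces with $K^2=2p_g$. In maximal Albanese dimension, Du, Ling and L\"u \cite{DLL} have recently proved that $K^2\ge 4p_g-8$. So, for $q\ge 4$, the least volume of such a surface is $8(q-3)$, and it is attained only by products of two curves of genera $2$ and $q-2$. Here we solve the same extremal problem in every higher dimension, for large $q$.

\begin{thm}\label{main}
Let $X$ be a smooth complex projective variety of general type and maximal Albanese dimension, of dimension $n\ge 3$ and irregularity $q\ge 2n+8$. Then
\begin{equation}\label{eq:main}
\vol(X)\ge 4\,n!\,(q-n).
\end{equation}
Moreover:
\begin{enumerate}[(i)]
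\item if $\vol(X)<5\,n!\,(q-n-1)$, then $X$ has a pencil of genus $q-n+1$;
\item equality holds in \eqref{eq:main} if and only if the canonical model of $X$ is the double cover of $A\times C$ given by a relation
\[
(\theta\boxtimes\epsilon)^{\otimes 2}\cong\OO_{A\times C}(B\times C),
\]
where $(A,\theta)$ is a principally polarized abelian variety of dimension $n-1$, $B\in|\theta^{\otimes2}|$, $C$ is a curve of genus $q-n+1$, and $\epsilon^{\otimes 2}\cong\OO_C$.
\end{enumerate}
Varieties as in {\rm (ii)} exist for all these values of $n$ and $q$.
\end{thm}

The least volume was known for $q=n$: it is $2\,n!$, attained by double covers of principally polarized abelian varieties \cite{Jia}. For $n=2$ these are the Catanese surfaces of \cite{CMP}, and they are the fibres of the pencil in (ii). For $q>n$, the argument of Chen and Jiang \cite[\S 2.2]{CJ} gives $\vol(X)\ge 2\,(n-1)!\,(q-n)$. If $X$ has no irregular fibration, then \cite{BPS} and \cite{PP} together give $\frac52\,n!\,(q-n)$.

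As in \cite{CJ}, varieties with an irregular fibration are handled by Kawamata's product formula and the Severi inequalities (see \S\ref{sec:vol} and \S\ref{sec:proof}). For varieties without such a fibration these tools do not reach the constant $4$. The essential step is then the inequality $p_g\ge (q/n)^n$, which takes the place of Catanese's linear bound $p_g\ge n(q-n)+1$ \cite{Cat}. It is obtained in \S\ref{sec:nofib} from a pointwise estimate of the Bergman kernel. The case of equality is analysed in \S\ref{sec:pencil}.

One may also try to bound the volume by $p_g$. Debarre's inequality suggests $\vol(X)\ge n!\,p_g(X)$. This is an equality for the analogues of all three types of surfaces with $q\ge2$ listed in \cite{CMP}: the double covers above, smooth theta divisors, and products of curves of genus $2$. In \S\ref{sec:pg} we show that it is nevertheless false for every $n\ge4$, by a factor exponential in $n$.

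We do not determine the least volume for $n<q<2n+8$; Remark \ref{rem:range} explains what is missing. Nor do we find the best constant in the inequality with $p_g$.

\section{Preliminaries}

Varieties are complex and projective, and smooth unless they are canonical models or images of maps. We write $q(X)$, $p_g(X)$ and $P_2(X)$ for $h^0(\Omega^1_X)$, $h^0(K_X)$ and $h^0(2K_X)$, and $\chi(X)$ for $\chi(\omega_X)$. If $\dim X=n$, we set
\[
v(X)=\frac{\vol(K_X)}{n!},\qquad c(X)=q(X)-n .
\]
All these numbers are birational invariants. The variety $X$ has \emph{maximal Albanese dimension} if its Albanese map is generically finite onto its image. In that case $c(X)\ge0$ and $p_g(X)\ge1$.

\subsection{Irregular fibrations}\label{sec:fib}

A \emph{pencil of genus $g$} on $X$ is a morphism with connected fibres onto a curve of genus $g$. An \emph{irregular fibration} of $X$ is a morphism with connected fibres from a birational model of $X$ onto a variety $Z$ of maximal Albanese dimension, with $0<\dim Z<\dim X$ and $c(Z)>0$.

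We may, and will, take $Z$ of general type. Indeed, by \cite[Theorem 10.9]{Uen} the quotient of the Albanese image of $Z$ by its connected stabilizer is a subvariety of general type, of positive dimension and of codimension $c(Z)$, in an abelian variety that it generates. It suffices to replace $Z$ by a smooth model of the Stein factorization of the map to this subvariety.

If $F$ is a general fibre, then $q(X)\le q(F)+q(Z)$, that is,
\begin{equation}\label{eq:c}
c(X)\le c(F)+c(Z).
\end{equation}
If $X$ is of general type and of maximal Albanese dimension, so is $F$.

\begin{lem}\label{lem:nofib}
Let $X$ be an $n$--fold of maximal Albanese dimension with $c(X)>0$ and no irregular fibration. Let $Y$ be a smooth model of its Albanese image. Then:
\begin{enumerate}[(i)]
\item any $n$ linearly independent holomorphic $1$--forms on $X$ have non--zero wedge product;
\item the image of $\bigwedge^nH^0(\Omega^1_X)\to H^0(K_X)$ defines a generically finite rational map;
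\item $Y$ is of general type, its Albanese map is birational onto its image, and $\chi(Y)\ge c(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k\ge1$ be the least integer for which there are $k+1$ independent $1$--forms with zero wedge product. By the generalized Castelnuovo--de Franchis theorem \cite[Theorem 1.14]{Cat}, these forms are pulled back from a variety of dimension $k$. If $k<n$, this yields an irregular fibration. This proves (i).

The Albanese image has finite stabilizer, since otherwise the quotient by the stabilizer would give an irregular fibration. Hence it is of general type and its Gauss map is generically finite \cite[\S4]{GH}. The map in (ii) is the composition of the Albanese map, the Gauss map and the Pl\"ucker embedding, so (ii) follows.

By the universal property, $\Alb(Y)=\Alb(X)$. An irregular fibration of $Y$ would induce one of $X$. Therefore the inequality of Pareschi and Popa \cite[Theorem A]{PP} applies to $Y$, and gives $\chi(Y)\ge c(Y)=c(X)$.
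\end{proof}

\subsection{Some inequalities for the volume}\label{sec:vol}

We collect the known results that will be used.

\begin{thm}\label{thm:known}
Let $X$ be an $n$--fold of general type.
\begin{enumerate}[(a)]
\item {\rm (\cite{Kaw2})} If $X\to Z$ is a surjective morphism with connected general fibre $F$, and $Z$ is of general type, then $v(X)\ge v(F)\,v(Z)$.
\end{enumerate}
Assume moreover that $X$ has maximal Albanese dimension.
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item {\rm (\cite{Bar}, \cite[\S6]{BPS})} For every line bundle $L$ on $X$ and for general $\eta\in\Pic^0(X)$, one has $\vol(L)\ge n!\,h^0(L\otimes\eta)$.
\item {\rm (\cite[Corollary 6.12]{BPS})} If $n\ge2$ and the Albanese map is birational onto its image, then $v(X)\ge\frac52\chi(X)$.
\item {\rm (\cite[\S4.1]{Jia})} One has $v(X)\ge2$. If $n\ge2$ and $v(X)=2$, then the canonical model of $X$ is a flat double cover of a principally polarized abelian variety $(A,\theta)$, branched on a divisor in $|\theta^{\otimes2}|$.
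\end{enumerate}
\end{thm}

The next lemma refines the argument of \cite[\S2.2]{CJ}, by taking into account the irregularity of the fibre as well as that of the base.

\begin{lem}\label{lem:first}
Let $X$ be an $n$--fold of general type and maximal Albanese dimension. Then:
\begin{enumerate}[(i)]
\item $v(X)\ge 2c(X)$;
\item if $n\ge2$ and $(n,c(X))\ne(2,2)$, then $v(X)\ge\frac52c(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$. For curves (i) is an equality, so we may assume $n\ge2$ and $c(X)>0$.

If $X$ has no irregular fibration, let $Y$ be as in Lemma \ref{lem:nofib}. By Theorem \ref{thm:known}(c),
\begin{equation}\label{eq:Y}
v(X)\ge v(Y)\ge\tfrac52\chi(Y)\ge\tfrac52c(X).
\end{equation}

Otherwise, take an irregular fibration with base $Z$ and general fibre $F$. Set $s=c(F)+c(Z)$, so that $s\ge c(X)$ by \eqref{eq:c}. If $c(F)=0$, then Theorem \ref{thm:known}(a),(d) and the inductive hypothesis give $v(X)\ge 4c(Z)=4s$, and we are done. If $c(F)>0$, we get
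\[
v(X)\ge 4\,c(F)\,c(Z)\ge 4(s-1).
\]
As $s\ge2$, this proves (i). It also proves (ii), unless $s=c(X)=2$. In that case $c(F)=c(Z)=1$, and $n\ge3$ by hypothesis. So (ii) applies to one of $F$ and $Z$, whence $v(X)\ge\frac52\cdot2=\frac52c(X)$.
\end{proof}

\section{Varieties with no irregular fibration}\label{sec:nofib}

Throughout this section $X$ is an $n$--fold of maximal Albanese dimension, with $q=q(X)>n$ and no irregular fibration. It is of general type by Lemma \ref{lem:nofib}(iii). We set $W=H^0(\Omega_X^1)$, and denote by $r$ the dimension of the image $V$ of $\bigwedge^nW\to H^0(K_X)$.

\begin{thm}\label{thm:nofib}
One has
\[
r\ge\Big(\frac qn\Big)^n\qquad\text{and}\qquad v(X)\ge\frac{n+1}{2^n}\Big(\Big(\frac qn\Big)^n-\frac n2\Big).
\]
\end{thm}

For $w\in W$ we write $\alpha_w=i\,w\wedge\bar w$. This is a closed semipositive $(1,1)$--form. For $\sigma\in H^0(K_X)$ we write $|\sigma|^2=i^{n^2}\sigma\wedge\bar\sigma$ and $\|\sigma\|^2=\int_X|\sigma|^2$. Since $\alpha_w^2=0$, we have
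\begin{equation}\label{eq:wedge}
(\alpha_{u_1}+\dots+\alpha_{u_n})^n=n!\,|u_1\wedge\dots\wedge u_n|^2 .
\end{equation}
A Hermitian inner product $h$ on $W$ determines the form $\omega_h=\sum_{j=1}^q\alpha_{w_j}$, where $w_1,\dots,w_q$ is any orthonormal basis. We first choose $h$ by the norm minimization argument of Kempf and Ness \cite{KN}.

\begin{lem}\label{lem:bal}
There is an inner product $h$ on $W$ such that $\int_X\omega_h^n>0$ and
\[
\int_X\alpha_u\wedge\omega_h^{n-1}=\frac1q\int_X\omega_h^n
\]
for every unit vector $u\in W$.
\end{lem}

\begin{proof}
Fix an inner product $h_0$. Consider the function $\Phi(h)=\int_X\omega_h^n$ on the set of inner products of determinant $1$ with respect to $h_0$. By Lemma \ref{lem:nofib}(i) and compactness, there is a $\delta>0$ such that $\|e_1\wedge\dots\wedge e_n\|^2\ge\delta$ for all $h_0$--orthonormal $e_1,\dots,e_n$.

Given $h$, choose an $h_0$--orthonormal basis $e_1,\dots,e_q$ and numbers $s_1\ge\dots\ge s_q>0$, with product $1$, such that $s_1e_1,\dots,s_qe_q$ is $h$--orthonormal. By \eqref{eq:wedge},
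\[
\Phi(h)\ge n!\,\delta\,(s_1\cdots s_n)^2>0 .
\]
Suppose $s_1\cdots s_n\le M$. Then $s_n^{\,q-n}\ge s_{n+1}\cdots s_q\ge 1/M$, so $s_n$ is bounded below in terms of $M$. Hence $s_1\le Ms_n^{1-n}$ is bounded above, and $s_q\ge s_1^{1-q}$ is bounded below. Thus the sublevel sets of $\Phi$ are compact, and $\Phi$ attains its minimum at some $h$.

Complete $u$ to an $h$--orthonormal basis $w_1,\dots,w_q$, and let $t_1,\dots,t_q$ be real numbers with sum zero. Differentiate $\Phi$ at $\tau=0$ along the path of inner products with orthonormal bases $(e^{\tau t_j}w_j)_j$. We find
\[
\sum_jt_j\int_X\alpha_{w_j}\wedge\omega_h^{n-1}=0.
\]
So the $q$ integrals in this sum are equal. They add up to $\Phi(h)$.
\end{proof}

From now on we fix such an $h$, and set $\omega=\omega_h$ and $I=\int_X\omega^n$.

\begin{lem}\label{lem:small}
If $u_1,\dots,u_n\in W$ are orthonormal, then
\[
n!\,\|u_1\wedge\dots\wedge u_n\|^2\le\Big(\frac nq\Big)^nI.
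\]
\end{lem}

\begin{proof}
Let $\beta=\alpha_{u_1}+\dots+\alpha_{u_n}$. By Lemma \ref{lem:bal}, $\int_X\beta\wedge\omega^{n-1}=\frac nqI$. The classes of $\beta$ and $\omega$ are nef, that is, limits of K\"ahler classes. The Khovanskii--Teissier inequality (see \cite[\S5]{Dem}) gives
\[
\Big(\int_X\beta^n\Big)\,I^{n-1}\le\Big(\int_X\beta\wedge\omega^{n-1}\Big)^n=\Big(\frac nq\Big)^nI^n .
\]
We conclude by \eqref{eq:wedge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nofib}]
Let $\tau_1,\dots,\tau_r$ be an orthonormal basis of $V$ for the norm $\|\cdot\|$. By the Cauchy--Schwarz inequality, every $\sigma\in V$ satisfies
\begin{equation}\label{eq:CS}
|\sigma|^2\le\|\sigma\|^2\sum_{j=1}^r|\tau_j|^2
\end{equation}
at every point of $X$.

Let $x\in X$. The $1$--forms vanishing at $x$ form a subspace of $W$ of codimension at most $n$. So there is an orthonormal basis $u_1,\dots,u_q$ of $W$ such that $u_{n+1},\dots,u_q$ vanish at $x$. Set $\sigma_x=u_1\wedge\dots\wedge u_n\in V$. By \eqref{eq:wedge}, the forms $\omega^n$ and $n!\,|\sigma_x|^2$ agree at $x$. Hence \eqref{eq:CS} and Lemma \ref{lem:small} show that
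\[
\omega^n\le\Big(\frac nq\Big)^nI\,\sum_{j=1}^r|\tau_j|^2
\]
at $x$. This holds for every $x$. Integrating over $X$ we obtain $I\le(n/q)^nI\,r$, which is the first assertion.

By Lemma \ref{lem:nofib}(ii), the system $|V|$ maps $X$ onto an irreducible non--degenerate variety $\Sigma\subset\PP^{r-1}$ of dimension $n$. If $\Sigma'$ is a general hyperplane section, then $\Sigma'$ spans its hyperplane, and the Hilbert functions satisfy $h_\Sigma(2)\ge h_\Sigma(1)+h_{\Sigma'}(2)$. Cutting down to points, we get Castelnuovo's estimate
\[
P_2(X)\ge h_\Sigma(2)\ge r+(r-1)+\dots+(r-n)=(n+1)\Big(r-\frac n2\Big).
\]
By Kawamata--Viehweg vanishing on the canonical model, $h^0(2K_X+\eta)$ does not depend on $\eta\in\Pic^0(X)$. So Theorem \ref{thm:known}(b), with $L=2K_X$, gives
\begin{equation}\label{eq:P2}
P_2(X)\le 2^n\,v(X).
\end{equation}
The second assertion follows.
\end{proof}

\begin{rem}
The form $\sigma_x$ is a peak section. It accounts for the whole of $\omega^n$ at $x$, but for at most a fraction $(n/q)^n$ of its total mass. The constant $(q/n)^n$ is explained by products of $n$ curves of genus $g=q/n$. They have irregular fibrations, but the conclusion of Lemma \ref{lem:bal} holds for them, and $r=g^n$.
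\end{rem}

\section{Varieties with a pencil of genus $q-n+1$}\label{sec:pencil}

We begin with the varieties that appear in Theorem \ref{main}(ii).

\begin{ex}\label{ex}
Let $n\ge3$, and let $(A,\theta)$ be a principally polarized abelian variety of dimension $n-1$. Let $B\in|\theta^{\otimes2}|$ be a divisor such that the double cover $\pi\colon T\to A$ branched on $B$, with $\pi_*\OO_T=\OO_A\oplus\theta^{-1}$, has canonical singularities. A general $B$ is smooth, and so has this property. Let $C$ be a curve of genus $g\ge2$, and let $\epsilon\in\Pic(C)$ satisfy $\epsilon^{\otimes2}\cong\OO_C$.

Let $p\colon X\to A\times C$ be the double cover branched on $B\times C$, with $p_*\OO_X=\OO\oplus(\theta\boxtimes\epsilon)^{-1}$. If $\epsilon$ is trivial, then $X=T\times C$. Otherwise $X$ is the quotient of $T\times\widetilde C$ by the diagonal involution, where $\widetilde C\to C$ is the \'etale double cover given by $\epsilon$.

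In both cases $X$ has canonical singularities and maximal Albanese dimension, and $\omega_X=p^*(\theta\boxtimes(\omega_C\otimes\epsilon))$ is ample. Since $\dim A\ge2$, the K\"unneth formula gives $h^1((\theta\boxtimes\epsilon)^{-1})=0$. Therefore
\[
q(X)=n-1+g,\qquad K_X^n=2\cdot n\cdot(n-1)!\cdot(2g-2)=4\,n!\,(q(X)-n).
\]
\end{ex}

\begin{thm}\label{thm:pencil}
Let $X$ be of general type and maximal Albanese dimension, of dimension $n\ge3$, with a pencil $f\colon X\to C$ of genus $g=c(X)+1\ge2$. Then $v(X)\ge4c(X)$. Equality holds if and only if the canonical model of $X$ is as in Example \ref{ex}.
\end{thm}

Let $F$ be a general fibre of $f$. Let $\bar f\colon\bar X\to C$ be the relative canonical model \cite{BCHM}, and set $D=K_{\bar X/C}$. Fix a sufficiently divisible integer $m>0$ and write
\[
\EE_k=f_*\omega_{X/C}^{\otimes km}=\bar f_*\OO_{\bar X}(kmD),\qquad\text{so that}\qquad\bar X=\operatorname{Proj}_C\bigoplus_{k\ge0}\EE_k .
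\]
The bundles $\EE_k$ are nef \cite{Kaw1}, so the $\bar f$--ample divisor $D$ is nef. It follows that $K_{\bar X}=D+\bar f^*K_C$ is ample. Thus $\bar X$ is the canonical model of $X$, and
\begin{equation}\label{eq:pencil}
v(X)=\frac{D^n}{n!}+(2g-2)\,v(F).
\end{equation}
A general fibre $T$ of $\bar f$ is the canonical model of the corresponding fibre $F$. The following lemma uses the known principle that numerically flat direct images force local triviality (compare \cite{CH}).

\begin{lem}\label{lem:bundle}
If $D^n=0$, then $\bar X\cong(T\times\widetilde C)/G$, where $G\subset\Aut(T)$ is a finite group, $\widetilde C\to C$ is a connected \'etale Galois cover with group $G$, and the action is diagonal.
\end{lem}

\begin{proof}
We first show that $\EE_k^\vee$ is nef for all $k\ge1$. If it is not, there are a finite cover $\nu\colon C'\to C$ and a line subbundle $N\subset\nu^*\EE_k$ of positive degree. Let $D'$ and $N'$ be the pull--backs of $D$ and $N$ to the integral scheme $\bar X\times_CC'$. By flat base change, $kmD'-N'$ is effective. Intersecting with $(D')^{n-1}$, and recalling that $D'$ is nef, we get
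\[
0=km\,(D')^n\ge\deg N\cdot\vol(F)>0,
\]
which is absurd. So every $\EE_k$ is semistable of degree $0$.

The semistable bundles of degree $0$ on $C$ form a Tannakian category over $\mathbb C$. Restriction to an affine open set $U\subset C$ is a fibre functor over $U$. So is $\EE\mapsto\EE(t)\otimes_{\mathbb C}\OO_U$, where $t=\bar f(T)$. Any two fibre functors are locally isomorphic in the fpqc topology \cite[Theorem 3.2]{DM}. An isomorphism of fibre functors is compatible with the multiplication maps $\EE_k\otimes\EE_l\to\EE_{k+l}$. Hence $\bar X$ is fpqc locally isomorphic to $T\times C$ over $C$.

Thus $\operatorname{Isom}_C(T\times C,\bar X)$ is a torsor under $\Aut(T)$, a finite group because $T$ is a canonical model of general type. We take for $\widetilde C$ a connected component of this torsor, and for $G$ its stabilizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
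By Theorem \ref{thm:known}(d) we have $v(F)\ge2$. So \eqref{eq:pencil} gives $v(X)\ge4(g-1)=4c(X)$. We have seen that equality holds in Example \ref{ex}.

Conversely, assume equality. Then $D^n=0$ and $v(F)=2$. Since $\dim F\ge2$, Theorem \ref{thm:known}(d) provides a double cover $\pi\colon T\to A$ as in Example \ref{ex}. This is the Albanese map of $T$. Indeed, $q(T)=\dim A$, so $\pi$ factors through an isogeny $\Alb(T)\to A$. The isogeny has degree $1$, because $\pi$ has degree $2$ and $T$ is not birational to an abelian variety.

Write $\bar X=(T\times\widetilde C)/G$ as in Lemma \ref{lem:bundle}. Canonical singularities are rational, so
\[
g+n-1=q(X)=h^1(\OO_{\bar X})=g+\dim H^1(\OO_T)^G .
\]
Hence $G$ acts trivially on $H^1(\OO_T)=H^1(\OO_A)$, and so it acts on $A$ by translations. These translations preserve $\det\pi_*\OO_T=\theta^{-1}$. As $\theta$ is principal, they are trivial. Therefore $G$ is either trivial or generated by the involution of $\pi$. These are the two cases of Example \ref{ex}.
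\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $X$ be as in Theorem \ref{main}, and set $c=c(X)=q-n$. Since $c\ge6$, we have $4c<5(c-1)$. In view of Theorem \ref{thm:pencil} and Example \ref{ex}, it is therefore enough to prove assertion (i), namely:

\begin{prop}\label{prop}
If $v(X)<5(c-1)$, then $X$ has a pencil of genus $c+1$.
\end{prop}

\begin{proof}
We proceed in two steps.

\begin{claim}\label{cl:1}
$X$ has an irregular fibration.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose not, and write $q=2n+j$ with $j\ge8$. We have $n(n+1)/2^{n+1}\le\frac34$ for $n\ge3$. So Theorem \ref{thm:nofib} gives
\[
v(X)-5(c-1)\ \ge\ \psi(j):=(n+1)\Big(1+\frac j{2n}\Big)^n-\frac34-5(n+j-1).
\]
The sequence $(1+4/n)^n$ is increasing, so it is at least $(7/3)^3>12.7$. Hence
\[
\psi(8)>12.7\,(n+1)-0.75-5(n+7)=7.7\,n-23.05>0.
\]
For real $j\ge8$ we have
\[
\psi'(j)\ge\frac{n+1}2\Big(1+\frac4n\Big)^{n-1}-5\ge2\Big(\frac73\Big)^2-5>0 .
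\]
Thus $v(X)>5(c-1)$, against the hypothesis.
\end{proof}

Fix an irregular fibration, with base $Z$ of general type and general fibre $F$. By Theorem \ref{thm:known}(a) and \eqref{eq:c},
\[
v(X)\ge v(F)\,v(Z),\qquad c(F)+c(Z)\ge c,\qquad c(Z)\ge1 .
\]

\begin{claim}\label{cl:2}
One has $c(F)=0$ and $\dim Z=1$.
\end{claim}

\begin{proof}[Proof of the Claim]
If $c(F)$ and $c(Z)$ are both at least $2$, then Lemma \ref{lem:first}(i) gives
\[
v(X)\ge4\,c(F)\,c(Z)\ge8(c-2)\ge5(c-1),
\]
which is excluded.

Suppose next that both are positive and that one of them equals $1$. The other is then at least $c-1\ge5$, so neither equals $2$. Since $n\ge3$, one of $F$ and $Z$ has dimension at least $2$. Apply Lemma \ref{lem:first}(ii) to that one, and Lemma \ref{lem:first}(i) to the other. We find $v(X)\ge5\,c(F)\,c(Z)\ge5(c-1)$, which is again excluded.

So $c(F)=0$, and $c(Z)\ge c$. If $\dim Z\ge2$, then Lemma \ref{lem:first}(ii) and Theorem \ref{thm:known}(d) give $v(X)\ge2\cdot\frac52c=5c$. Hence $\dim Z=1$.
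\end{proof}

Thus $Z$ is a curve of genus $g=c(Z)+1\ge c+1$. The rational map from $X$ to $Z$ is a morphism, because $g>0$. Finally, the Albanese map of $X$ sends $F$ generically finitely into a fibre of the surjection $\Alb(X)\to\Alb(Z)$. So $q-g\ge n-1$, that is, $g\le c+1$.
\end{proof}

\begin{rem}\label{rem:range}
The hypothesis $q\ge2n+8$ was used only in Claim \ref{cl:1}; elsewhere $c\ge6$ suffices. The Claim also holds, for any $c>0$, if the Albanese map has degree at least $2$ onto its image. Indeed, in the absence of irregular fibrations one would then have $v(X)\ge2v(Y)\ge5c$, as in \eqref{eq:Y}. So Theorem \ref{main} is true for all $q\ge n+6$, except possibly for varieties with $q\le2n+7$ that have birational Albanese map and no irregular fibration.

Some restriction on $q$ is needed, at least for $n=3$. The product of three curves of genus $2$ has $v=8$ and $c=3$.
\end{rem}

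\begin{rem}
Lemma \ref{lem:first} has a consequence for every $n$--fold $X$ of general type. Let $\lambda_n$ be the infimum of $v(F)$ over all varieties $F$ of general type of dimension less than $n$, where a point has $v=1$. If $q>n$, the construction of \S\ref{sec:fib}, applied to the Albanese image of $X$, gives a map with connected fibres onto a variety $Z$ of general type and maximal Albanese dimension with $c(Z)\ge q-n$. Theorem \ref{thm:known}(a) and Lemma \ref{lem:first}(i) then yield
\[
\vol(X)\ge2\,n!\,\lambda_n\,(q-n).
\]
This improves the inequality of \cite[\S2.2]{CJ} by a factor $n$.
\end{rem}

\section{The volume and the geometric genus}\label{sec:pg}

Let $\gamma_n$ be the infimum of $v(X)/p_g(X)$ over all $n$--folds of general type and maximal Albanese dimension. One has $\gamma_1=1$, and $\gamma_2=1$ by \cite{Deb}.

\begin{prop}
Let $n\ge2$ and $k=\lfloor n/2\rfloor$. Then
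\[
\frac1{2^{n}}\le\gamma_n\le\frac{2^{k+1}}{3^k+1}.
\]
In particular, the inequality $\vol(X)\ge n!\,p_g(X)$ fails in every dimension $n\ge4$.
\end{prop}

\begin{proof}
Inequality \eqref{eq:P2} holds for every $X$ of general type and maximal Albanese dimension, and $p_g(X)\le P_2(X)$. This gives the lower bound.

For the upper bound we use a quotient in the spirit of the Ein--Lazarsfeld threefold \cite{EL}. Let $\Gamma$ be a curve of genus $2$. Let $(\mathbb Z/2)^k$ act on $(\Gamma\times\Gamma)^k$, the $i$--th generator exchanging the two entries of the $i$--th factor. Let $G$ be the subgroup of products of an even number of generators, and set $X_k=(\Gamma\times\Gamma)^k/G$.

The variety $X_k$ is a double cover of the $k$--th power of the symmetric square of $\Gamma$, so it has maximal Albanese dimension. At each of its fixed points, an element of $G$ acts on the tangent space with determinant $1$. So the quotient map is \'etale in codimension $1$, and $X_k$ has Gorenstein canonical singularities and ample canonical class. Since $v(\Gamma^{2k})=4^k$ and $|G|=2^{k-1}$, we get $v(X_k)=2^{k+1}$.

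On $H^0(K_{\Gamma\times\Gamma})$ the exchange has invariant part $\bigwedge^2H^0(K_\Gamma)$, of dimension $1$, and anti--invariant part $\operatorname{Sym}^2H^0(K_\Gamma)$, of dimension $3$. Only two characters of $(\mathbb Z/2)^k$ are trivial on $G$: the trivial one, and the one that takes the value $-1$ on every generator. Hence $p_g(X_k)=1+3^k$.

This settles the case $n=2k$. For $n=2k+1$ take $X_k\times\Gamma$, for which both $v$ and $p_g$ are doubled.
\end{proof}

\begin{rem}
The surface $X_1=\Gamma\times\Gamma$ belongs to the case $q=4$ of \cite[Theorem 1.1]{CMP}. The fourfold $X_2$ has $\vol=8\cdot4!$ and $p_g=10$. We do not know whether $\gamma_3=1$.
\end{rem}

\end{document}
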